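# Cloaking by anomalous localized resonance on homogeneous isotropic bodies in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cloaking by anomalous localized resonance (CALR) occurs on planar annuli and ellipses of permittivity $-1$. In three dimensions it fails on concentric shells and on smooth strictly convex bodies, and the known bounded examples use anisotropic, inhomogeneous or loss-dependent materials. We show that CALR occurs on a bounded homogeneous isotropic body in every dimension $d\ge3$. For a plano-convex lens we find the exact order of the dissipated power, logarithm included, for multipoles in the resonant region. It follows that a dipole is cloaked precisely when it lies in the mirror image of the lens or on the curved face of that image. We also prove CALR on an explicit $C^{1,\alpha}$ domain, where the Neumann–Poincaré operator is compact.

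## 1. Introduction

Milton and Nicorovici [MN] discovered that a plasmonic annulus can hide a nearby dipole. As the loss tends to zero, the dissipated power diverges while the far field stays bounded. This was later identified as resonance at the accumulation point of the spectrum of the Neumann–Poincaré (NP) operator [ACKLM1, AK]. To our knowledge, it has remained open whether any bounded three-dimensional body of constant scalar permittivity has this property. We show that such bodies exist.

Let $d\ge3$, let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, and put
$$\sigma_\delta=(-1+i\delta)\chi_\Omega+\chi_{\mathbb R^d\setminus\Omega}.$$
A *source* is a distribution $f$ with compact support in $\mathbb R^d\setminus\overline\Omega$. Its potential is $F=\Gamma*f$, where $\Gamma$ is the decaying fundamental solution of $\Delta$. For $0<\delta\le1$ consider
$$\nabla\cdot\sigma_\delta\nabla u_\delta=f\ \text{ in }\mathbb R^d,\qquad u_\delta(x)\to0\ \text{ as }|x|\to\infty. \tag{1.1}$$
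Following [ACKLM1], we say that CALR occurs if
$$E_\delta:=\delta\int_\Omega|\nabla u_\delta|^2\to\infty\quad\text{as }\delta\to0 \tag{1.2}$$
and
$$u_\delta\text{ is bounded outside some fixed ball, uniformly in }\delta. \tag{1.3}$$
The source, normalized to dissipate unit power, is then invisible from afar in the limit.

We call $f$ a *multipole of order $k$ at $z$* if $F=P(\partial)\Gamma(\cdot-z)$, where $P$ is a real polynomial of degree $k$ whose leading part $P_k(\xi)$ is not divisible by $|\xi|^2$. A *dipole* has $P(\xi)=a\cdot\xi$ with $a\ne0$. The constants in $\lesssim$, $\gtrsim$ and the two-sided relation $\sim$ may depend on $\Omega$ and $f$, but not on $\delta$.

Write $x=(x',x_d)$, $Rx=(x',-x_d)$ and $S=\{|x'|=1,\ x_d=0\}$. For $x\notin S$ let
$$\zeta(x)=\frac{1-|x|^2+2ix_d}{1+|x|^2},\qquad \phi(x)=\arg\zeta(x)\in(-\pi,\pi],$$
and let $W(a,b)=\{a<\phi<b\}$. The set $\{\phi=0\}$ is the flat disk spanned by $S$. For $0<|t|<\pi$, the set $\{\phi=t\}$ is the spherical cap meeting this disk along $S$ at the angle $t$. By *the lens* we mean the convex body
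$$\Omega=W(-\beta,0),\qquad 0<\beta<\pi/2 .$$
It is cut from a ball by a plane. We put $W=W(-2\beta,2\beta)$, which is a bounded set.

**Theorem 1.1.** *Let $\Omega$ be the lens. For every source, $u_\delta-F$ is bounded uniformly in $\delta$ on each closed set disjoint from $\overline W$. In particular (1.3) holds. If the support of $f$ is disjoint from $\overline W$, then $E_\delta\lesssim\delta$.*

**Theorem 1.2.** *Let $\Omega$ be the lens, let $f$ be a multipole of order $k$ at $z\notin\overline\Omega$, and put $\theta=|\phi(z)|/\beta$. For small $\delta$,*
$$E_\delta\sim\begin{cases}\delta^{\theta-1}|\ln\delta|^{2k+d-3-\theta},&0<\phi(z)<2\beta,\\[2pt] \delta^{\theta-1}|\ln\delta|^{2k+d-1-\theta},&-2\beta<\phi(z)<-\beta.\end{cases} \tag{1.4}$$
*If $\theta\ge2$, then $E_\delta\to0$. Consequently, CALR occurs for a dipole at $z$ if and only if $0<\phi(z)\le\beta$.*

The lens has an edge, so its NP operator is not compact. The next theorem shows that the edge is not needed.

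**Theorem 1.3.** *For all sufficiently small $\alpha>0$,*
$$\Omega_\alpha=\big\{-\pi(1-|\zeta/2|^\alpha)<\phi<0\big\}$$
*is a bounded $C^{1,\alpha}$ domain on which (1.3) holds for every source. Let $\Sigma=\partial\Omega_\alpha\cap\{x_d<0\}$. If $|z'|<1$ and $0<z_d<\frac1{40}\operatorname{dist}((z',0),\Sigma)$, then every dipole at $z$ satisfies $E_\delta\gtrsim\delta^{-1/2}$ for small $\delta$. Thus CALR occurs.*

We do not know whether there is an example with $C^\infty$ boundary.

In the plane, CALR is known for annuli and ellipses [MN, ACKLM1, AK]. In three dimensions it does not occur on concentric shells of constant permittivity [ACKLM2], on balls [AK], or on smooth strictly convex domains [AKMN]; see also [KLO, N2]. The torus was examined numerically in [AKMN]. Positive results for bounded structures use anisotropic or inhomogeneous coefficients [ACKLM3, N1], or a permittivity whose real part is tuned with $\delta$ [LLL]. The closest result is that of Kettunen, Lassas and Ola [KLO]. They showed that a flat piece of boundary produces a weak anomalous resonance, a form of blow-up which implies neither (1.2) nor (1.3). The main new point here is the localization (1.3).

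Our use of conformal coordinates follows the work of Ji and Kang [JK] on field concentration between two disks. They make the two interfaces parallel by a conformal map and solve the NP equation spectrally. They then read the solution as a sum of images, and gain one derivative from a cancellation between insulating and conducting images. We likewise make the two faces of the lens parallel.

The NP spectrum is not conformally invariant when $d\ge3$, so we use the spectral decomposition only to propagate waves between the faces. The faces themselves are treated by exact reflection formulas. A Neumann and a Dirichlet image again cancel to leading order, and the derivative so gained fixes the logarithm in (1.4).

Section 2 reduces (1.2) and (1.3) to statements about the range of the NP operator. Section 3 gives the spectral decomposition, and Section 4 solves the problem without loss. The upper bounds are proved in Section 5 and the lower bounds in Section 6.

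## 2. The NP operator and criteria for resonance

Let $\dot H^1$ be the completion of $C_c^\infty(\mathbb R^d)$ for $\langle u,v\rangle=\int\nabla u\cdot\nabla\bar v$, with norm $\|\cdot\|$. For $u\in\dot H^1$ and $H\in H^1(\Omega)$, define $Ku,JH\in\dot H^1$ by
$$\langle Ku,v\rangle=\frac12\int\sigma_0\nabla u\cdot\nabla\bar v,\qquad \langle JH,v\rangle=\int_\Omega\nabla H\cdot\nabla\bar v .$$
Then $K$ is bounded and self-adjoint, and $J=\frac12-K$ on $\dot H^1$. On single layer potentials, $K$ is the NP operator in Poincaré's variational form [KPS].

Put $v_\delta=u_\delta-F$. Problem (1.1) reads $\Delta v_\delta=(2-i\delta)\nabla\cdot(\chi_\Omega\nabla u_\delta)$, that is, $v_\delta=(2-i\delta)Ju_\delta$. Equivalently,
$$(K+\lambda_\delta)v_\delta=JF,\qquad \lambda_\delta=\frac{i\delta}{2(2-i\delta)}. \tag{2.1}$$
Since $|t+\lambda_\delta|\sim|t|+\delta$ for real $t$, the solution exists and is unique, and
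$$\|(K+\lambda_\delta)^{-1}\|\lesssim\delta^{-1},\qquad\|K(K+\lambda_\delta)^{-1}\|\lesssim1. \tag{2.2}$$

Write $\Gamma_x=\Gamma(\cdot-x)$. Parts (ii) and (iv) below are spectral versions of the primal and dual principles of [KLSW].

**Lemma 2.1.**

(i) $E_\delta\sim\delta\big(\|v_\delta\|^2+\|\nabla F\|_{L^2(\Omega)}^2\big)$.

(ii) *If $JF=Kp+q$, then $\|v_\delta\|\lesssim\|p\|+\delta^{-1}\|q\|$.*

(iii) *If $x\notin\overline\Omega$ and $J\Gamma_x=Kp$, then $|v_\delta(x)|\lesssim\|p\|+\|\nabla\Gamma_x\|_{L^2(\Omega)}$.*

(iv) *If $f$ is a multipole at $z$ and $\Psi\in\dot H^1$ is harmonic in a fixed ball about $z$, then*
$$|f(\Psi)|\lesssim(1+\|v_\delta\|)\big(\|K\Psi\|+\delta\|\Psi\|\big).$$

*Proof.* The identity $v_\delta=(2-i\delta)Ju_\delta$ gives $\|v_\delta\|\le3\|\nabla u_\delta\|_{L^2(\Omega)}$. Together with $u_\delta=F+v_\delta$, this proves (i). Part (ii) follows from (2.2).

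For (iii), we have
$$v_\delta(x)=-(2-i\delta)\Big(\int_\Omega\nabla F\cdot\nabla\Gamma_x+\langle Kv_\delta,p\rangle\Big),$$
and $\|Kv_\delta\|\lesssim\|JF\|$ by (2.2).

For (iv), let $\tilde f$ be the convolution of $f$ with a fixed radial mollifier of small support, and let $\tilde F=\Gamma*\tilde f\in\dot H^1$. By the mean value property, $\tilde F=F$ in $\Omega$ and $|\langle\tilde F,\Psi\rangle|=|f(\Psi)|$. Now pair the equation $(K+\lambda_\delta)v_\delta=(\frac12-K)\tilde F$ with $\Psi$. ∎

## 3. Spectral decomposition on the lens

### 3.1 Conformal coordinates

Let $\mathbb H=\{(X_0,X')\in\mathbb R\times\mathbb R^{d-1}:X_0^2-|X'|^2=1,\ X_0>0\}$ be hyperbolic space, and put $m=(d-2)/2$. We use the toroidal coordinates
$$x=\frac{(X',\sin\phi)}{w},\qquad w=X_0+\cos\phi .$$
They generalize the bipolar coordinates used for planar lenses in [KLY]. We have $\zeta(x)=e^{i\phi}/X_0$ and $|dx|^2=w^{-2}(g_{\mathbb H}+d\phi^2)$. By conformal covariance,
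$$\Delta(w^mv)=w^{m+2}(\partial_\phi^2-L^2)v,\qquad L=(-\Delta_{\mathbb H}-m^2)^{1/2}\ge0. \tag{3.1}$$

On $\{|\phi|\le\phi_1\}$ with $\phi_1<\pi$, we have $w\sim X_0\ge1$, and all covariant derivatives of $\ln w$ in the product metric are bounded. Writing $\tilde\nabla$ for these derivatives, we get
$$|\nabla^j(w^mv)|^2\,dx\lesssim w^{2j-2}\sum_{i\le j}|\tilde\nabla^iv|^2\,dX\,d\phi. \tag{3.2}$$
The norm of $H^j(\mathbb H)$ is equivalent to $\|(1+L)^j\cdot\|_{L^2(\mathbb H)}$.

We recall the Plancherel theorem on $\mathbb H$ [H, Ch. III]. Fix $Y\in\mathbb H$. For a unit vector $\omega$ at $Y$, let $B_\omega$ be the Busemann function with $B_\omega(Y)=0$, $\nabla B_\omega(Y)=\omega$ and $\Delta_{\mathbb H}B_\omega=-2m$. Integration against $e_{t,\omega}=e^{(m+it)B_\omega}$, $t>0$, is an isometry of $L^2(\mathbb H)$ into $L^2(\varpi(t)\,dt\,d\omega)$ which turns $L$ into multiplication by $t$. The density $\varpi$ is bounded on $(0,1]$ and comparable to $t^{d-2}$ for $t\ge1$.

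### 3.2 Decomposition of a multipole

In this subsection $f$ is a multipole of order $k$ at the point $z$ with coordinates $(Y,\psi)$, where $0<\psi\le2\beta$. Put $n=2k+d-2$.

Equation (3.1) eliminates all $\phi$-derivatives of order two or more. Hence there are real distributions $f_0,f_1$ on $\mathbb H$, supported at $Y$, such that
$$f(w^mv)=f_0\big(v(\cdot,\psi)\big)-f_1\big(\partial_\phi v(\cdot,\psi)\big) \tag{3.3}$$
whenever $w^mv$ is harmonic near $z$. Let $b_\pm=f_0\pm Lf_1$.

**Lemma 3.1.** *For bounded, rapidly decreasing $\mu$,*
$$\|\mu(L)b_\pm\|^2_{L^2(\mathbb H)}=\int_0^\infty|\mu(t)|^2\Theta_\pm(t)\,dt,$$
*where $0\le\Theta_\pm(t)\lesssim(1+t)^n$, and $\Theta_+(t)\gtrsim t^n$ for large $t$.*

*Proof.* By (3.3), the transform of $b_\pm$ is $f(w^me^{\mp t(\phi-\psi)}e_{t,\omega})$. This is a polynomial in $t$ of degree at most $k$, which gives the upper bound.

For $b_+$, the coefficient of $t^k$ is a nonzero constant times $P_k(-\nu+i\omega)$. Here $\nu=\nabla\phi/|\nabla\phi|$ at $z$, and $\omega$ is regarded as a Euclidean unit vector orthogonal to $\nu$. Division in the variable $\xi\cdot\nu$ gives
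$$P_k=|\xi|^2Q+A_0(\xi^\perp)+(\xi\cdot\nu)A_1(\xi^\perp),$$
with $A_0,A_1$ homogeneous of degrees $k,k-1$. If $P_k(-\nu+i\omega)$ vanished for all $\omega$, parity would give $A_0=A_1=0$, contrary to our assumption on $P_k$. The lower bound follows. ∎

Define
$$\|H\|_*=\|H\|_{L^2(W)}+\|(2\beta-\phi)\nabla H\|_{L^2(W)}.$$

**Lemma 3.2.** *For $s\ge1$ there is a harmonic function $H_s\in H^1(W)$ such that, uniformly in $s$,*
$$\|\nabla(F-H_s)\|^2_{L^2(\Omega)}\lesssim s^{n-1}e^{-2\psi s},\qquad \|H_s\|_*^2\lesssim1+\int_1^st^{n-3}e^{2(2\beta-\psi)t}\,dt .$$

*Proof.* For an interval $I\subset(1,\infty)$ put
$$F_I=-w^m(2L)^{-1}e^{(\phi-\psi)L}\chi_I(L)b_+ .$$
This function is harmonic in $\Omega$, and in all of $W$ if $I$ is bounded.

Take $\tilde f$ as in Lemma 2.1, supported in $W(0,\pi)$. Let $\kappa(t,r)=t^{-1}\sinh(t\max(r,0))$ for $t\le1$, and $\kappa(t,r)=-e^{-t|r|}/(2t)$ for $t>1$. Both are fundamental solutions of $\partial_r^2-t^2$. Set
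$$V(\cdot,\phi)=\int\kappa(L,\phi-\phi')\,(w^{-m-2}\tilde f)(\cdot,\phi')\,d\phi'.$$
Since $(1+t)\kappa$ and $\partial_r\kappa$ are bounded for bounded $r$, (3.2) gives $w^mV\in H^1(W)$. By (3.1), $H_1=\Gamma*\tilde f-w^mV$ is harmonic in $W$.

For $\phi<0$ only the frequencies $t>1$ contribute to $V$. As $dX\,d\phi'=w^d\,dy$, the formula then pairs $\tilde f$ with a function harmonic near its support. We may therefore replace $\tilde f$ by $f$, and (3.3) gives $w^mV=F_{(1,\infty)}$ in $\Omega$.

Let $H_s=H_1+F_{(1,s]}$, so that $F-H_s=F_{(s,\infty)}$ in $\Omega$. By (3.2) and Lemma 3.1,
$$\|\nabla F_{(s,\infty)}\|^2_{L^2(\Omega)}\lesssim\int_s^\infty\!\!\int_{-\beta}^0t^ne^{2(\phi-\psi)t}\,d\phi\,dt,$$
$$\|F_{(1,s]}\|_*^2\lesssim\int_1^s\!\!\int_{-2\beta}^{2\beta}\big(t^{-2}+(2\beta-\phi)^2\big)t^ne^{2(\phi-\psi)t}\,d\phi\,dt .$$
Integration gives both bounds. ∎

## 4. Representation of the solution without loss

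### 4.1 Reflection in the flat face

Let $\Omega$ be the lens or $\Omega_\alpha$, and let $\Sigma=\partial\Omega\cap\{x_d<0\}$. Put $\Omega^*=R\Omega$ and $\Sigma^*=R\Sigma$. Let $D$ be the union of $\Omega$, $\Omega^*$ and the open flat face. Subscripts $e$ and $o$ denote even and odd parts under $R$.

The next lemma rests on the cancellation between complementary media [PR, N1]. Alù and Engheta [AE] observed the resulting Dirichlet and Neumann behavior for two hemispheres of opposite permittivities.

**Lemma 4.1.** *Let $H\in H^1(D)$ be harmonic in a neighborhood of $\overline D\setminus S$. Let $p$ be harmonic outside $\overline D$, of finite energy and vanishing at infinity. Suppose that $U=H+p$ satisfies*
$$U_o=0,\qquad\partial_\nu U_e=0\qquad\text{on }\partial D\setminus S, \tag{4.1}$$
*and that $U$ continues harmonically across $\Sigma^*$ to $\Omega^*$ with finite energy. Extend $p$ by*
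$$p=U-H\ \text{ in }\Omega^*,\qquad p=U\circ R-H\ \text{ in }\Omega .$$
*Then $p\in\dot H^1$ and $Kp=JH$.*

*Proof.* Let $u=H+p$. It is even in $D$, so $u$ and $\sigma_0\partial_du$ are continuous across the flat face. It is harmonic across $\Sigma^*$. On $\Sigma$,
$$U-U\circ R=2U_o=0,\qquad\partial_\nu U+\partial_\nu(U\circ R)=2\partial_\nu U_e=0 .$$
Thus $p\in H^1_{\rm loc}(\mathbb R^d\setminus S)$ and $\nabla p\in L^2$, and
$$\nabla\cdot(\sigma_0\nabla p-2\chi_\Omega\nabla H)=0\quad\text{off }S.$$
The set $S$ has codimension two and hence zero capacity. Therefore $p\in\dot H^1$ and the equation holds in $\mathbb R^d$. ∎

### 4.2 Reflection in the spherical face

Now let $\Omega$ be the lens, so that $D=W(-\beta,\beta)$ is Lipschitz. Solving the exterior Dirichlet problem for $p_o$ and the exterior Neumann problem for $p_e$, we obtain $p$ satisfying (4.1), with
$$\|\nabla p\|_{L^2(\mathbb R^d\setminus D)}+\|p\|_{L^2(W\setminus D)}\lesssim\|H\|_{H^1(D)}. \tag{4.2}$$

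Use polar coordinates $x=c+r\omega/\sin\beta$ about $c=-\cot\beta\,e_d$, so that $\Sigma^*\subset\{r=1\}$. The inversion $r\mapsto1/r$ fixes $S$ and sends $\phi$ to $2\beta-\phi$. With $r_1(\omega)=\omega_d/\cos\beta$ and $\omega_d>\cos\beta$, we have
$$\Omega^*=\{1/r_1<r<1\},\qquad W(\beta,2\beta)=\{1<r<r_1\}.$$
Define
$$\mathcal Tg(r,\omega)=r^{2-d}g(1/r,\omega),\qquad\mathcal Ig(r,\omega)=\int_1^{1/r}t^{d-3}g(t,\omega)\,dt .$$

Suppose that $H$ is harmonic in $W$. The harmonic functions $U_o$ and $r\partial_rU_e$ vanish on $\Sigma^*$. They therefore continue to $\Omega^*$ as $-\mathcal TU_o$ and $-\mathcal T(r\partial_rU_e)$.

Extend $U_e$ by $\mathcal TU_e-2m\,\mathcal IU_e$. This agrees with $U_e$ at $r=1$, and applying $r\partial_r$ to it gives $-\mathcal T(r\partial_rU_e)$. So the extension is smooth, and
$$r\partial_r(r^2\Delta U_e)=r^2\Delta(r\partial_rU_e)=0.$$
Hence it is harmonic. Adding the two continuations, we find
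$$U=\mathcal T(U\circ R)-2m\,\mathcal IU_e\qquad\text{in }\Omega^*. \tag{4.3}$$
The term $\mathcal TU$ has cancelled between the Neumann and Dirichlet images. This is why the weight in $\|\cdot\|_*$ may vanish at $\phi=2\beta$.

**Proposition 4.2.** *For every harmonic $H\in H^1(W)$ there is $p\in\dot H^1$ with $Kp=JH$ and $\|p\|\lesssim\|H\|_*$.*

*Proof.* By Lemma 4.1 and (4.2), it suffices to bound the energy of (4.3). The first term is bounded by $\|U\|_{H^1(W(-2\beta,-\beta))}\lesssim\|H\|_*$.

For the second term, with $\rho=1/r$,
$$|\nabla\mathcal IU_e(r,\omega)|\lesssim|U_e(\rho,\omega)|+\int_1^\rho|\nabla U_e(t,\omega)|\,dt .$$
Hardy's inequality gives
$$\int_1^{r_1}\Big(\int_1^\rho|\nabla U_e|\,dt\Big)^2d\rho\le4\int_1^{r_1}(r_1-t)^2|\nabla U_e|^2\,dt .$$
Let $(t,\omega)\in W(\beta,2\beta)$ have angle $\phi$. Its inverse point has height $\cot\beta\,(r_1/t-1)$. This height is at most $\sin(2\beta-\phi)$, because $w\ge1$ in $\Omega^*$. Hence $r_1-t\lesssim2\beta-\phi$. With (4.2), we obtain $\|\nabla\mathcal IU_e\|_{L^2(\Omega^*)}\lesssim\|H\|_*$. ∎

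**Proposition 4.3.** *Let $F$ be the potential of a multipole of order $k$ at $z$, where $-2\beta\le\phi(z)<-\beta$. There is a multipole of order $k+1$ at $Rz$, with potential $F'$, such that $J(F+F')$ lies in the range of $K$.*

*Proof.* Put $G=F\circ R$ and $F'=G+m^{-1}r\partial_rG$. Then $F'$ is the potential of a point source at $Rz$ with leading part $m^{-1}((Rz-c)\cdot\xi)P_k(R\xi)$. This is not divisible by the irreducible polynomial $|\xi|^2$.

Take $H=F+F'$. On $W(\beta,2\beta)$ we can write
$$U\circ R=G+A,\qquad U_e=\tfrac12(G+F')+A',$$
where $A,A'$ are harmonic, belong to $H^1$, and are smooth up to $\Sigma^*$. Formula (4.3) gives a harmonic continuation of $U$ along every ray that misses $Rz$. On these rays,
$$m\,\mathcal I(G+F')=\int_1^{1/r}\partial_t(t^{d-2}G)\,dt=\mathcal TG-G(1,\omega).$$
Therefore $U=G(1,\omega)+\mathcal TA-2m\,\mathcal IA'$. The right side is smooth throughout $\Omega^*$ and has finite energy. It is thus harmonic on the exceptional ray too, and Lemma 4.1 applies. ∎

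## 5. Proofs of the upper bounds

### 5.1 The lens

*Proof of Theorem 1.1.* The norms $\|\Gamma_x\|_{H^1(W)}$ are bounded for $x$ in a closed set disjoint from $\overline W$. Proposition 4.2 and Lemma 2.1(iii) give the first assertion. For the second, apply Proposition 4.2 to $F$ and use Lemma 2.1(i) and (ii). ∎

*Proof of the upper bounds in Theorem 1.2.* Suppose first that $0<\psi=\phi(z)<2\beta$. For small $\delta$, define the large parameter $s\sim|\ln\delta|$ by
$$\delta=se^{-2\beta s}. \tag{5.1}$$
By Proposition 4.2, $JF=Kp+J(F-H_s)$ with $\|p\|\lesssim\|H_s\|_*$. Lemmas 2.1(ii) and 3.2 give
$$\|v_\delta\|^2\lesssim s^{n-3}e^{2(2\beta-\psi)s}+\delta^{-2}s^{n-1}e^{-2\psi s}=2\,\delta^{\theta-2}s^{n-1-\theta}. \tag{5.2}$$
This is the upper bound in the first line of (1.4). If $\psi=2\beta$, the same argument gives $\|v_\delta\|^2\lesssim s^n$, so $E_\delta\to0$.

Suppose next that $-2\beta\le\phi(z)<-\beta$. By Proposition 4.3 and (2.2), the solutions of (2.1) for $F$ and for $-F'$ differ by $O(1)$ in $\dot H^1$. So both the upper and the lower bound follow from the corresponding bounds at $Rz$, with $k+1$ in place of $k$.

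The case $\theta>2$ is contained in Theorem 1.1. ∎

### 5.2 The domain $\Omega_\alpha$

Write $X=(\cosh\tau,\vartheta\sinh\tau)$ with $\vartheta\in S^{d-2}$, and put
$$\gamma(\tau)=\pi(2\cosh\tau)^{-\alpha},\qquad0<\alpha<1.$$
Then $\Omega_\alpha=\{-\pi+\gamma<\phi<0\}$. This set is bounded, and its boundary is analytic away from $S$.

Near $S$, the pair $(\zeta,\vartheta)$ is a smooth coordinate system. In the $\zeta$-plane the boundary consists of the positive real axis and the curve $\zeta=-te^{i\pi(t/2)^\alpha}$, $t\ge0$. Together these form a $C^{1,\alpha}$ curve, so $\Omega_\alpha$ is a $C^{1,\alpha}$ domain.

With $\phi$ taken modulo $2\pi$, the exterior of $D$ is $\{|\phi-\pi|<\gamma(\tau)\}$. We must continue $U$ from this thin strip to all of $0<\phi<\pi$. This is possible because the width varies slowly.

**Lemma 5.1.** *There are absolute constants $c_0,C>0$ with the following property. Let $0<\epsilon\le\frac14$ and $\Lambda\ge1$. Let $a,V,\Phi$ be bounded holomorphic functions in the unit bidisk, and let $g$ be holomorphic in the unit disk. Assume that all are real for real arguments, and that*
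$$|a-1|\le\tfrac12,\qquad|g-1|\le\tfrac12,\qquad|V|\le\Lambda^2 .$$
*Let $u\in H^1(T)$ solve $\nabla\cdot a\nabla u=Vu+\Phi$ in $T=\{|y_1|<1,\ |y_2|<\epsilon g(y_1)\}$, with zero Dirichlet or zero Neumann data on the curved sides. Then $u$ continues analytically from $T\cap Q$ to $Q=(-c_0,c_0)^2$, and*
$$\|u\|_{C^1(Q)}\le C\epsilon^{-1/2}e^{C\Lambda}\big(\|u\|_{H^1(T)}+\sup|\Phi|\big).$$

*Proof.* Normalize the last factor to be $1$. The substitution $y_2\mapsto y_2/g(y_1)$ gives an equation
$$\nabla\cdot\mathbf A\nabla u=g(Vu+\Phi)$$
on a rectangle, with Dirichlet or conormal conditions. For $|y_1|<3/4$, the matrix $\mathbf A$ is uniformly elliptic and satisfies uniform analytic bounds.

Let $N_l(\rho)$ be the sum of the $L^2$ norms of $\nabla\partial_1^lu$ and $\Lambda\partial_1^lu$ over $\{|y_1|<\rho\}$. Differentiate the weak equation $l$ times in $y_1$. Test it with $\partial_1^lu$ times the square of a cutoff depending only on $y_1$. For $\rho\le\frac12$ this gives
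$$N_l(\rho-h)\le C(h^{-1}+\Lambda)N_{l-1}(\rho)+\sum_{i=1}^lC^{i+1}l^iN_{l-i}(\rho)+C^{l+1}l!,$$
with $C$ independent of $\epsilon$. Iterating over $l$ steps of length $h=1/(4l)$, we obtain
$$N_l(\tfrac14)\le\Lambda C^{l+1}(l+\Lambda)^l\le C(Ce)^le^{2\Lambda}\,l! .$$

The equation gives bounds of the same form for $\partial_2\partial_1^l(\mathbf A\nabla u)_2$. Taking the traces of $\partial_1^lu$ and $\partial_1^l(\mathbf A\nabla u)_2$ on $\{y_2=0\}$ costs a factor $\epsilon^{-1/2}$. So the Cauchy data of $u$ on this line are holomorphic in a fixed disk and bounded there by $C\epsilon^{-1/2}e^{C\Lambda}$.

Return to the original variables and put $\tilde u=e^{\Lambda y_3}u$. Then
$$\partial_1(a\partial_1\tilde u)+\partial_2(a\partial_2\tilde u)-\Lambda^{-2}V\partial_3^2\tilde u=e^{\Lambda y_3}\Phi .$$
The coefficients are uniformly bounded and $|a|\ge\frac12$. The linear Cauchy–Kovalevskaya theorem gives a solution in a fixed polydisk, bounded by a constant times the supremum of the data. Since $u$ is analytic in $T$, this solution continues $\tilde u$. ∎

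*Proof of (1.3) in Theorem 1.3.* Choose a ball $B_{\rho}$ centered at $0$ containing $\overline D$ and $\{\tau\ge1\}$. Let $\chi$ be a radial cutoff equal to $1$ on $B_\rho$ and supported in $B_{2\rho}$. Let $H=\Gamma_x$ with $|x|\ge4\rho$.

By the Lax–Milgram theorem, solve $\Delta p'=\Delta(\chi H)$ outside $\overline D$ among finite-energy functions vanishing at infinity. Impose the Dirichlet condition on the odd part and the natural boundary condition on the even part. Then $p=p'-\chi H$ satisfies (4.1), and $U=p'$ in $B_\rho\setminus\overline D$. By Lemmas 4.1 and 2.1(iii), it suffices to continue $U_e$ and $U_o$ to $\Omega^*$, with energy bounded uniformly for large $|x|$.

*Step 1: decay in the strip.* Expand $U_e$ or $U_o$ in orthonormal spherical harmonics in $\vartheta$. A coefficient $u(\tau,\phi)$ of degree $\ell$ solves
$$\nabla\cdot a\nabla u=\frac{\ell(\ell+d-3)}{\sinh^2\tau}\,a\,u,\qquad a=\Big(\frac{\sinh\tau}{\cosh\tau+\cos\phi}\Big)^{d-2}, \tag{5.3}$$
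where $\nabla=(\partial_\tau,\partial_\phi)$. The quadratic form of (5.3) is the Euclidean energy of this component, and $a\sim1$ for $\tau\ge1$.

Let $T_j$ be the part of the strip with $j<\tau<j+1$, and let $\mathcal E_j$ be the integral of $|\nabla u|^2$ over the part with $\tau>j$. Normalize so that $\mathcal E_1+\|u\|_{L^2(T_1)}^2\le1$. Let $\kappa_j$ be the mean of $u$ on $T_j$ in the Neumann case, and let $\kappa_j=0$ in the Dirichlet case.

The Poincaré constants of $T_j$ and $T_j\cup T_{j+1}$ are bounded independently of $j$ and $\alpha$. Since $\gamma(j)\gtrsim e^{-j}$, it follows that
$$|\kappa_j|+\|u\|_{L^2(T_j)}\le Ce^{j/2}.$$
Test (5.3) with $u-\kappa_j$ times a cutoff which vanishes for $\tau\le j$ and equals $1$ for $\tau\ge j+1$. We get
$$\mathcal E_{j+1}\le C(\mathcal E_j-\mathcal E_{j+1})+C(1+\ell)^2e^{-j}.$$
Hence
$$\mathcal E_j\le C(1+\ell)^2e^{-c_1j}, \tag{5.4}$$
where $c_1\in(0,1)$ depends only on $d$.

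*Step 2: continuation near $S$.* Fix a large integer $M=M(d)$ with $c_0M>\pi$ and $M\ge4\pi$. For $j\ge3M$ put $y=(\tau-j,\phi-\pi)/M$. On the unit bidisk in $y$ we have
$$a=1+O(e^{-M}),\qquad\gamma(\tau)/\gamma(j)=1+O(\alpha M),$$
provided that $\alpha M\le1$.

For $M$ large and then $\alpha$ small, Lemma 5.1 therefore applies to $u-\kappa_j$, with
$$\epsilon=\gamma(j)/M,\qquad\Lambda\le C(1+\ell),\qquad|\Phi|\le C(1+\ell)^2e^{-2j}|\kappa_j|.$$
By (5.4) and Poincaré's inequality, the continuation satisfies
$$|u-\kappa_j|+|\nabla u|\le Ce^{C\ell}e^{(\alpha-c_1)j/2}\qquad\text{for }|\tau-j|\le1,\ 0\le\phi\le\pi .$$
Take $\alpha<c_1$ and sum over $j$. The continued component has Euclidean $H^1$ norm at most $Ce^{C\ell}$ on $\{\tau>3M,\ 0<\phi<\pi\}$.

The map $H\mapsto U$ commutes with rotations about the $x_d$-axis. Harmonic polynomials of degree less than $\ell$ have no component of degree $\ell$ in $\vartheta$. So the component of degree $\ell$ of $\Gamma_x$ has $H^1(B_{2\rho})$ norm at most $C(3\rho/|x|)^\ell$. For large $|x|$ this absorbs the factor $e^{C\ell}$. By orthogonality, the continued series converges in $H^1$, with a uniform bound.

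*Step 3: continuation away from $S$.* A harmonic function with zero Dirichlet or Neumann data on an analytic hypersurface continues across it. The width of the continuation region, and the bound in terms of the $H^1$ norm, depend only on analytic bounds for the hypersurface and on the size of the given one-sided neighborhood [Mo, Ch. 6].

Over $\{\tau<3M+2\}$, the surface $\Sigma^*=\{\phi=\pi-\gamma\}$ converges to the flat face as $\alpha\to0$, with uniform analytic bounds. For small $\alpha$, the continuation therefore covers $\Omega^*\cap\{\tau<3M+1\}$. It agrees with that of Step 2 on the overlap, since both are continuations along the $\phi$-lines. ∎

## 6. Optimality

### 6.1 The lower bound in Theorem 1.2

By Section 5.1 we may assume that $0<\psi=\phi(z)<2\beta$. Let $s$ be given by (5.1), and fix $0<\eta<\min(\psi,\pi-2\beta)$. We construct a test function for Lemma 2.1(iv).

*Step 1: a wave of frequency $s$.* Let $\mu(t,\phi)=e^{-t^2-t\phi}$, and put
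$$h=w^mv,\qquad v=e^{-s\phi}\big[\mu(L-s,\phi)b_++\mu(-L-s,\phi)b_-\big].$$
The two terms of $v$ depend on $\phi$ through $e^{-\phi L}$ and $e^{\phi L}$. So $h$ is harmonic by (3.1). By (3.3) and Lemma 3.1,
$$f(h)=e^{-s\psi}\sum_\pm\int_0^\infty\mu(\pm t-s,\psi)\,\Theta_\pm(t)\,dt\gtrsim s^ne^{-s\psi}. \tag{6.1}$$

We claim that for fixed $N,j\ge0$ and $0\le\phi_0\le2\beta+\eta$,
$$\|w^N\nabla^jh\|_{L^2(W(\phi_0,\,2\beta+\eta))}\lesssim s^{(n-1)/2+j}e^{-s\phi_0}. \tag{6.2}$$
To see this we use finite propagation speed, as in [CGT]. The Fourier transform of $\mu$ in $t$ is a Gaussian. Cut it into pieces supported in $[l-1,l+1]$ by a smooth partition of unity. This gives $\mu=\sum_{l\in\mathbb Z}\mu_l$, where each Schwartz seminorm of $\mu_l$ and of its $\phi$-derivatives is $O(e^{-l^2/8})$.

The corresponding part $v_l$ of $v$ is $e^{-s\phi}$ times
$$\big[\mu_l(L-s,\phi)+\mu_l(-L-s,\phi)\big]f_0+L\big[\mu_l(L-s,\phi)-\mu_l(-L-s,\phi)\big]f_1 .$$
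Both multipliers are even, so they are superpositions of $\cos(rL)$ with $|r|\le|l|+1$. Thus $v_l$ is supported within distance $|l|+1$ of $Y$, where $w\lesssim e^{|l|}$. Lemma 3.1 gives
$$\|\tilde\nabla^iv_l(\cdot,\phi)\|_{L^2(\mathbb H)}\lesssim e^{-l^2/8}s^{n/2+i}e^{-s\phi}.$$
Summing over $l$, integrating the square in $\phi$ and using (3.2) proves (6.2).

*Step 2: its reflections.* Put $g=m^{-1}r\partial_rh$, which is harmonic. On $\Sigma^*$ we have $\mathcal Tg=g$ and $\partial_r\mathcal Tg=-2mg-\partial_rg$. Hence
$$h+\mathcal Tg=h+g,\qquad\partial_r(h+\mathcal Tg)=-\partial_r(h+g)\qquad\text{on }\Sigma^*. \tag{6.3}$$

Let $\chi(\phi)$ be a smooth cutoff equal to $1$ for $\phi\le2\beta+\eta/2$ and to $0$ for $\phi\ge2\beta+\eta$. Put $Z=\mathcal T(\chi g)\circ R$ in $W(-\beta,\eta)$, and $Z=0$ for $\phi\ge\eta$. Thus the values of $Z$ at the angle $\phi$ come from those of $\chi g$ at the angle $2\beta+\phi$. Define
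$$\Psi=\begin{cases}\chi h+Z&\text{in }\{x_d>0\},\\ h\circ R+Z&\text{in }\Omega,\\ (\chi(h+g))\circ R&\text{in }\{x_d<0\}\setminus\Omega .\end{cases}$$
The traces match, so $\Psi\in\dot H^1$. Also $\Psi=h$ near $z$. Since $|\nabla^j\chi|\lesssim w^j$, (6.2) gives
$$\|\Psi\|\lesssim s^{(n+1)/2}.$$

By (6.3), the vector field $\sigma_0\nabla\Psi-2\chi_{\{x_d>0\}}\nabla Z$ has continuous normal component across both faces of the lens. Its divergence comes only from derivatives of $\chi$; there is no contribution on $S$, which has zero capacity. This divergence is supported in a fixed bounded set, and its $L^2$ norm is $O(s^Ce^{-(2\beta+\eta/2)s})$. Moreover, by (6.2),
$$\|\nabla Z\|_{L^2(\{x_d>0\})}\lesssim\|\chi g\|_{H^1(W(2\beta,\,2\beta+\eta))}\lesssim s^{(n+3)/2}e^{-2\beta s}.$$
In view of (5.1), we conclude that
$$\|K\Psi\|+\delta\|\Psi\|\lesssim\delta\,s^{(n+1)/2}.$$

Lemma 2.1(iv) and (6.1) now give
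$$1+\|v_\delta\|\gtrsim\delta^{-1}s^{(n-1)/2}e^{-s\psi}.$$
The right side tends to infinity because $\psi<2\beta$. This is the reverse of (5.2), and (1.4) follows.

For a dipole with $\phi(z)=\beta$, (1.4) reads $E_\delta\sim|\ln\delta|^{d-2}\to\infty$. So (1.2) holds for a dipole exactly when $0<\phi(z)\le\beta$. Together with Theorem 1.1, this completes the proof of Theorem 1.2. ∎

### 6.2 The lower bound in Theorem 1.3

Translate and dilate so that $z'=0$ and $\operatorname{dist}(0,\Sigma)=1$. Then $\Omega_\alpha\cap B_1$ is the lower half of $B_1$, and $0<z_d<1/40$.

Let $a=(a',a_d)$ be the moment of the dipole, and choose a horizontal unit vector $e$ with $a\cdot e=|a'|$. Put
$$h_j(x)=\frac{(y_d+ie\cdot y)^j}{|y|^{2j+d-2}},\qquad y=x+e_d .$$
This is the Kelvin transform of a harmonic polynomial, so it is harmonic for $x_d>-1$. Let $\Psi(x)=\chi(x)h_j(x',|x_d|)$, where $\chi$ is a radial cutoff equal to $1$ on $B_{1/2}$ and supported in $B_1$.

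Being even, $\Psi$ satisfies the transmission conditions for $\sigma_0$ on the flat face. Since $|y|^2\ge1+|x|^2$ for $x_d\ge0$, we have
$$\|\Psi\|\lesssim j,\qquad\|K\Psi\|\lesssim j\,(4/5)^{j/2}.$$
A direct computation gives
$$|a\cdot\nabla\Psi(z)|=(1+z_d)^{-j-d+1}\,\big|\,ij|a'|-(j+d-2)a_d\big|\gtrsim j\,(4/5)^{j/8},$$
because $1+\frac1{40}<(5/4)^{1/8}$.

Choose $j$ with $(4/5)^{j/2}\sim\delta$. Lemma 2.1(iv) yields $1+\|v_\delta\|\gtrsim\delta^{-3/4}$, and hence $E_\delta\gtrsim\delta^{-1/2}$ for small $\delta$. This completes the proof of Theorem 1.3. ∎
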